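\documentclass[11pt,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fact}{\textit{Fact}}
\newcommand{\Bal}{\textit{Bal}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\slope}{\mathrm{sl}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{\textbf{Complexity and Structure of Rich Words}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word is rich if it contains as many distinct palindromes as its length allows. We prove that the largest number of factors of length $n$ in a rich word over $q$ letters is exactly $1+(q-1)\sum_{i=1}^{n}(n-i+1)\phi(i)$. For $q=2$ this is the number of all Sturmian words of length $n$. The previous upper bound was $n^{O(\log n)}$. We show that the factor complexity of every recurrent rich word has the form $(\lambda/\pi^{2}+o(1))n^{3}$, and that the constants $\lambda$ that occur are exactly those in the interval $[0,q-1)$. The exponent $3$ cannot be lowered even for uniformly recurrent words. We also characterize the finite sets of words that occur together in a rich word. The criterion can be tested in polynomial time, and it answers a question of Vesti.
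\end{abstract}

\begin{keyword}
Rich words, Sturmian words, factor complexity, palindromic defect, special factors, Stern--Brocot tree.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A word $w$ has at most $|w|+1$ distinct palindromic factors \cite{DJP}, and it is called \emph{rich} \cite{GJWZ}, or \emph{full} \cite{BHNR}, when this bound is attained. The basic examples are the finite Sturmian words, that is, the balanced binary words. Their number is given by the formula of Lipatov \cite{Lip} and Mignosi \cite{Mig},
\begin{equation}\label{eq:S}
S(n)=1+\sum_{i=1}^{n}(n-i+1)\phi(i)\sim\frac{n^{3}}{\pi^{2}},
\end{equation}
in which $\phi$ is Euler's function. Between Sturmian and rich words lie the \emph{trapezoidal} words, whose factor complexity $f_w$ satisfies $f_w(n)\le n+1$. Bucci, De Luca and Fici \cite{BDF} enumerated them, described their special factors by means of open and closed words, and proposed rich words as the next class to understand.

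For rich words, even the order of growth of the factor complexity has been unknown. The best bound we are aware of is due to Rukavicka \cite{RukC}: over $q$ letters,
\[f_w(n)\le 8(q+1)n^{2}(8q^{10}n)^{\log_2 2n}+q .\]
We prove that the exact answer is given by the sum in \eqref{eq:S}. For all $q\ge2$ and $n\ge0$,
\begin{equation}\label{eq:main}
\max\{f_w(n): w\text{ is a rich word over $q$ letters}\}=1+(q-1)\sum_{i=1}^{n}(n-i+1)\phi(i)
\end{equation}
(Theorem \ref{theor:max}). The upper bound extends to arbitrary words, with $q-1$ replaced by $q-1+2D$, where $D$ is the number of missing palindromes. The proof arranges the left special factors into $q-1$ binary trees and shows that none of them branches faster than the Stern--Brocot tree.

To attain the maximum one has to place many prescribed factors in a single rich word. This is a known problem in its own right. Vesti \cite{Ves} gave a necessary condition for two rich words to occur in a common rich word and asked whether it is sufficient. Pelantov\'a and Starosta \cite{PS} found a second necessary condition and asked for a decision procedure. Rukavicka \cite{RukJ} obtained one, which for two words of length $m$ searches through the words of length up to $2^{m^{O(\log m)}}$. In Section \ref{sec:join} we prove that finitely many words occur in a common rich word if and only if certain graphs built on their factors have no cycles (Theorem \ref{theor:join}). This can be tested in polynomial time. For two words we deduce that Vesti's condition is sufficient, provided it is also imposed on the reversals (Theorem \ref{theor:two}).

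Formula \eqref{eq:main} is proved in Section \ref{sec:formula}. We then turn to infinite words. In Sections \ref{sec:density} and \ref{sec:rec} we show that for every recurrent rich word $x$ over $q$ letters the limit
\[\lambda=\lim_{n\to\infty}\frac{\pi^{2}f_x(n)}{n^{3}}\]
exists, and that its possible values are exactly the numbers $0\le\lambda<q-1$ (Theorem \ref{theor:spectrum}). The construction gives, for instance, a binary rich word that contains all Sturmian factors for a set of slopes of measure $0.99$. In Section \ref{sec:ur} we show that no fixed bound of order $o(n^{3})$ holds for uniformly recurrent rich words (Theorem \ref{theor:ur}). Section \ref{sec:conc} lists some questions that we leave open.

\section{Forest languages}\label{sec:forest}

We fix the alphabet $\Sigma=\{0,\ldots,q-1\}$, with $q\ge2$. The empty word is $\epsilon$, and the reversal of $v$ is $\tilde v$. The set of finite factors of a finite or infinite word $w$ is $\Fact(w)$. We write $f_w(n)$ for the number of factors of length $n$, and $P_w(n)$ for the number of palindromes among them. An occurrence of a factor is \emph{internal} if it is both preceded and followed by a letter. The least period of $v$ is $\per(v)$, with $\per(\epsilon)=1$. The borders of a palindrome are its proper palindromic prefixes. So a non-empty palindrome $v$ has $\per(v)=|v|-|h|$, where $h$ is the longest such prefix.

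The \emph{defect} $D(w)$ of a finite word is $|w|+1$ minus the number of its distinct palindromic factors, $\epsilon$ included. The defect of an infinite word is the supremum of the defects of its factors. Rich words are those of defect zero. We shall use the following known facts.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item A finite word is rich if and only if each of its non-empty prefixes has a palindromic suffix, necessarily the longest, that occurs only once in that prefix \cite{DJP}.
\item The factors, the reversal and the palindromic closure of a rich word $w$ are rich \cite{GJWZ}. The palindromic closure is the shortest palindrome with prefix $w$.
\item A rich palindrome is closed, that is, its longest border has no internal occurrence \cite[Section 4]{BDF}.
\item The set of factors of a recurrent rich word is closed under reversal \cite{GJWZ}.
\item Two factors of a rich word that have the same longest palindromic prefix and the same longest palindromic suffix are equal \cite{BDGZ2}.
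\end{enumerate}
\end{proposition}

In this paper a \emph{language} is a non-empty subset of $\Sigma^*$ that is closed under taking factors \emph{and under reversal}. For a set $X$ of finite or infinite words, $\gen X$ is the least language containing their finite factors. We write $L_n$ and $L_{\le n}$ for the words of $L$ of length $n$ and of length at most $n$, and define $f_L$ and $P_L$ as for words. A language is \emph{extendable} if each of its words can be extended in it by a letter to the right, and hence also to the left.

Let $[v]=\{v,\tilde v\}$. The vertices of the multigraph $\Gamma_n(L)$ are the classes $[v]$ with $v\in L_n$. Its edges are the classes $[e]$ of the non-palindromic words $e\in L_{n+1}$, and $[e]$ joins the classes of the prefix and of the suffix of length $n$ of $e$. These two classes are distinct, since they coincide exactly when $e$ is a palindrome.

\begin{definition}
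A language $L$ is a \emph{forest language} if no graph $\Gamma_n(L)$ has a cycle. It is \emph{connected} if every non-empty $\Gamma_n(L)$ is connected.
\end{definition}

The language $\gen w$ of a single word is connected, because consecutive factors of $w$ of length $n$ have equal or adjacent classes. If $\Gamma_n(L)$ is non-empty and connected, its cycle rank (edges minus vertices plus components) is
\begin{equation}\label{eq:euler}
\tfrac12\bigl(f_L(n+1)-f_L(n)+2-P_L(n)-P_L(n+1)\bigr),
\end{equation}
since it has $(f_L(n)+P_L(n))/2$ vertices and $(f_L(n+1)-P_L(n+1))/2$ edges.

The link between richness and trees of this kind is due to Bucci, De Luca, Glen and Zamboni \cite{BDGZ1}. The next lemma is a form of the Brlek--Reutenauer identity \cite{BR,BPS}.

\begin{lemma}\label{lem:defect}
The defect of a finite word $w$ is the sum of the cycle ranks of the graphs $\Gamma_n(\gen w)$. Hence a finite or infinite word $w$ is rich if and only if $\gen w$ is a forest language, and all words of a forest language are rich.
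\end{lemma}

\begin{proof}
If $w$ has $P$ palindromic factors, the sum of \eqref{eq:euler} over $0\le n\le|w|$ is $\frac12(-1+2(|w|+1)-P-(P-1))=D(w)$. The rest follows because a cycle involves only finitely many words.
\end{proof}

For $v\in L$, the \emph{local graph} $G_L(v)$ is the subgraph of $\Gamma_{|v|+1}(L)$ whose vertices are the classes of the words $av,vb\in L$ and whose edges are the classes of the non-palindromic words $avb\in L$, where $a,b\in\Sigma$. It depends only on $[v]$, and it has one of two forms.
\begin{itemize}
\item If $v$ is not a palindrome, it is bipartite. It has a left vertex for each $av\in L$, a right vertex for each $vb\in L$, and an edge for each $avb\in L$.
\item If $v$ is a palindrome, it has a vertex for each letter $a$ with $va\in L$, and an edge $\{a,b\}$ whenever $a\ne b$ and $avb\in L$.
\end{itemize}
Such extension graphs were used to study the defect in \cite{LPS}; see also the criterion for binary words in \cite{PS}.

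Let $H_n(L)$ be the bipartite graph that joins the class of each $e\in L_{n+1}$ to the classes of its prefix and its suffix of length $n$. It is obtained from $\Gamma_n(L)$ by subdividing every edge and attaching a leaf for each palindrome of $L_{n+1}$. In turn, $\Gamma_{n+1}(L)$ is obtained from $H_n(L)$ by deleting each vertex $[v]$ with $|v|=n$ and drawing $G_L(v)$ on its neighbours.

\begin{lemma}\label{lem:local}
Let $L$ be a language.
\begin{enumerate}
\item $L$ is a forest language if and only if all its local graphs are forests.
\item If $L$ is extendable and all its local graphs are connected, then $L$ is connected.
\item If $L$ is an extendable connected forest language, then all its local graphs are trees.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing a vertex of a forest by a forest on its neighbours gives a forest. Replacing a vertex of a connected graph by a connected graph on its neighbours gives a connected graph. Since $\Gamma_0(L)$ is a point and local graphs are subgraphs of the $\Gamma_n(L)$, the first two claims follow by induction on $n$.

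For the third, let $|v|=n$. Distinct neighbours of $[v]$ lie in distinct components of $H_n(L)-[v]$, and the only edges of $\Gamma_{n+1}(L)$ between these components are those of $G_L(v)$. So $G_L(v)$ is connected.
\end{proof}

We now recall some facts on Sturmian words, from \cite{DM} and \cite[Chapter 2]{Lot}. The \emph{standard pairs} over two letters $a,b$ are generated from $(a,b)$ by the rules
\[(U,V)\mapsto(U,UV),\qquad (U,V)\mapsto(VU,V).\]
In every standard pair, $U$ ends with $a$, $V$ ends with $b$, and
\begin{equation}\label{eq:std}
UV=uab,\qquad VU=uba
\end{equation}
for a palindrome $u$, the \emph{central word} of the pair. The two derived pairs have central words $Uu$ and $Vu$. By \eqref{eq:std}, these begin with $ua$ and $ub$ respectively. Every balanced word over $\{a,b\}$ is a factor of a central word. If $ava$, $avb$, $bva$ and $bvb$ are all balanced, then $v$ is central.

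For a tree $T$ with vertex set $\Sigma$, let $\Bal(T)$ be the set of words that are balanced words over $\{a,b\}$ for some edge $\{a,b\}$ of $T$.

\begin{lemma}\label{lem:bal}
$\Bal(T)$ is a forest language with $1+(q-1)(S(n)-1)$ words of length $n$.
\end{lemma}

\begin{proof}
The local graph of $\epsilon$ is $T$. That of $a^k$, $k\ge1$, is a star with centre $a$. A word containing two letters can only be extended by these letters. A cycle in its local graph would thus require a non-palindrome with four balanced two-sided extensions, and there is none. For $n\ge1$ the number of words is $q+(q-1)(S(n)-2)$.
\end{proof}

\section{Rich words with prescribed factors}\label{sec:join}

The factors of a rich word generate a forest language. In this section we prove that there is no other constraint.

\begin{lemma}\label{lem:complete}
Every finite forest language is contained in an extendable connected forest language.
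\end{lemma}

\begin{proof}
We may assume that $L$ contains a letter. For $m=0,1,2,\ldots$ we add words of length $m+2$, assuming that all words of length at most $m$ are already extendable. For each class $[v]$ of length $m$, add words $avb$ with $av,vb\in L$, together with their reversals, so as to complete the forest $G_L(v)$ to a tree. This is possible because a forest in a complete graph, or in a complete bipartite graph with non-empty sides, extends to a spanning tree. If $v$ is a palindrome, add also $ava$ for every $av\in L$.

All words of length $m+1$ are now extendable. The local graphs of longer words have gained only isolated vertices. The union over all $m$ is extendable and its local graphs are trees, so Lemma \ref{lem:local} applies.
\end{proof}

The next proof uses the standard extension of a rich word from \cite{Ves,RukJ}, in which the longest proper palindromic suffix is prolonged by one letter on each side.

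\begin{proposition}\label{prop:real}
Let $L$ be an extendable connected forest language and $n\ge2$. There is a periodic infinite rich word $x$ such that $\Fact(x)_{\le n}=L_{\le n}$.
\end{proposition}

\begin{proof}
Call a word \emph{admissible} if it is rich, has length at least $n$, and has all its factors of length $n$ in $L$. The words of $L_n$ are admissible. Choose an admissible word $w_0$ for which $E=\gen{w_0}_n$ is as large as possible. Let $w$ be any admissible word with prefix $w_0$, so that $\gen w_n=E$, and let $z$ be its suffix of length $n-1$. We claim that
\begin{equation}\label{eq:sat}
b\in\Sigma,\ zb\in L\quad\Longrightarrow\quad zb\in E .
\end{equation}
Otherwise, let $e$ be the shortest suffix of $zb$ outside $\gen w$. If $e$ were not a palindrome, the edge $[e]$ of $\Gamma_{|e|-1}(L)$ would close a cycle with the connected subgraph $\Gamma_{|e|-1}(\gen w)$. So $e$ is a new palindrome and $wb$ is admissible, against the choice of $E$.

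Let $h$ be the longest proper palindromic suffix of $w$, and $c$ the letter that precedes it. The word $h$ has no internal occurrence in $w$. This follows from item 1 of Proposition \ref{prop:known} if $w$ is not a palindrome, and from item 3 if it is. Suppose that $|h|\le n-2$. Then $ch$ is a suffix of $z$. Extendability and \eqref{eq:sat} give $chb\in\gen w$ for some letter $b$, which is an internal occurrence. Hence $|h|\ge n-1$.

It follows that $wc$ is admissible. Indeed, its longest palindromic suffix $chc$ is new, and its suffix of length $n$ is the reversal of a prefix of $ch$. Iterating $w\mapsto wc$ from $w_0$, we get an infinite rich word $x$ with $\gen x_n=E$.

Each step moves the start of $h$ one position to the left, until a palindrome is reached. So the first palindrome after $w$ appears after exactly $|w|-|h|$ steps. If $w$ is itself a palindrome, this number is $\per(w)$, and the next palindrome has longest border $w$ and therefore the same least period. Thus $x$ is periodic and has infinitely many palindromic prefixes. In particular $\Fact(x)=\gen x$.

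Every factor $z$ of $x$ of length $n-1$ ends arbitrarily long prefixes of $x$, so it satisfies \eqref{eq:sat}. Hence no edge of the connected graph $\Gamma_{n-1}(L)$ leaves the vertex set of $\Gamma_{n-1}(\gen x)$. So all words of $L_{n-1}$ occur in $x$, and \eqref{eq:sat} gives $E=L_n$. Shorter words of $L$ extend to words of $L_n$.
\end{proof}

Lemmas \ref{lem:defect} and \ref{lem:complete} and Proposition \ref{prop:real} together give the following.

\begin{theorem}\label{theor:join}
Let $X$ be a finite non-empty subset of $\Sigma^*$. The following conditions are equivalent:
\begin{enumerate}
\item some rich word contains all the words of $X$;
\item some periodic infinite rich word over $\Sigma$ contains all the words of $\gen X$;
\item $\gen X$ is a forest language.
\end{enumerate}
\end{theorem}

The size of $\gen X$ is at most quadratic in the total length of $X$, so the third condition can be tested in polynomial time. For two words it takes a simpler form.

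\begin{theorem}\label{theor:two}
Two finite rich words $w$ and $w'$ occur in a common rich word if and only if no two distinct words of $\gen{w,w'}$ have the same longest palindromic prefix and the same longest palindromic suffix.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{theor:join} and item 5 of Proposition \ref{prop:known}. Conversely, suppose that $L=\gen{w,w'}$ is not a forest language. Take the least $n$ such that $\Gamma_{n+1}(L)$ has a cycle. This graph is the union of the trees $\Gamma_{n+1}(\gen w)$ and $\Gamma_{n+1}(\gen{w'})$, so their intersection has two vertices $[y]$ and $[z]$ in different components.

Let $t$ be a shortest word of $\gen w$ with a prefix in $[y]$ and a suffix in $[z]$. Define $t'\in\gen{w'}$ in the same way. Then $t\ne t'$, since otherwise $t$ would trace a walk from $[y]$ to $[z]$ in the intersection. By minimality, words of $[y]$ occur in $t$ and $t'$ only as prefixes. So their palindromic prefixes have length at most $n+1$.

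The factors of $t$ of lengths $n+1$ and $n$, read alternately, trace a walk in the forest $H_n(L)$ from $[y]$ to $[z]$ that never returns to $[y]$. The same holds for $t'$, so the two walks have the same first step. If $y\ne\tilde y$, this step determines which of $y$ and $\tilde y$ is the prefix. Hence $t$ and $t'$ have the same prefix of length $n+1$, and so the same longest palindromic prefix. The argument for suffixes is symmetric.
\end{proof}

\begin{example}
The words $012$ and $20$ have no common rich extension, because $\Gamma_1$ is a triangle. Yet their factors are distinguished by their longest palindromic prefixes and suffixes, so reversals are needed in Theorem \ref{theor:two}. The set $\{01,12,20\}$ shows that the theorem does not extend to three words.
\end{example}

\section{A formula for the maximal complexity}\label{sec:formula}

Let $L$ be any language and $v\in L$. Let $\ell(v)$ be the number of letters $a$ with $av\in L$, let $d(v)=\max\{\ell(v)-1,0\}$, and let $\beta(v)$ be the cycle rank of $G_L(v)$. Thus $d(v)>0$ exactly when $v$ is left special.

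\begin{lemma}\label{lem:tokens}
There is a rooted forest, whose vertices we call \emph{tokens}, labelled by words of $L$ so that:
\begin{enumerate}
\item each $v\in L$ labels $d(v)+\beta(v)$ tokens, and there are $d(\epsilon)+\sum_{v\in L}\beta(v)$ roots;
\item the children of a token labelled $v$ have distinct labels of the form $vb$, with $b\in\Sigma$;
\item a token has at most two children, and at most one if its label is not a palindrome.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d(v)$ ordinary tokens and $\beta(v)$ extra tokens on each $v$. The roots are the extra tokens and the ordinary tokens on $\epsilon$. We must give each ordinary token on a word $vb$ a parent on $v$. If $\ell(v)=0$ there is no such token, so let $\ell(v)\ge1$. Let $E$ be the number of edges of $G_L(v)$.

Suppose that $v$ is not a palindrome. Then $\ell(vb)$ is the degree of $[vb]$ in $G_L(v)$. If $k$ right vertices have positive degree, then $E\le\ell(v)+k-1+\beta(v)$. So
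\[\sum_b d(vb)=E-k\le d(v)+\beta(v),\]
and we can choose the parents to be all distinct.

Suppose that $v$ is a palindrome. Then $E\le d(v)+\beta(v)$, so we can assign distinct tokens on $v$ to the edges of $G_L(v)$. Every left extension of $vb$ other than $bvb$ gives an edge at $b$, so $d(vb)$ is at most the degree of $b$. As parents of the ordinary tokens on $vb$ we take the tokens of distinct edges at $b$. The token of an edge $\{a,b\}$ then has at most one child on $va$, at most one on $vb$, and no other child.
\end{proof}

The \emph{length} of a token is that of its label. If $s(n)$ is the number of tokens of length $n$, then
\begin{equation}\label{eq:diff}
f_L(n+1)-f_L(n)=\sum_{v\in L_n}(\ell(v)-1)\le s(n),
\end{equation}
with equality when $L$ is an extendable forest language.

A token labelled by a palindrome is called a \emph{node}. Only nodes can branch. The \emph{successors} of a node are the first nodes met on the paths going down from it, so there are at most two. The \emph{type} of a node labelled $v$ is the pair of positive integers
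\[(p,r)=\bigl(\per(v),\ |v|+2-\per(v)\bigr),\]
and its \emph{size} is $p+r=|v|+2$.

\begin{lemma}\label{lem:fw}
Every successor of a node of type $(p,r)$ has type $(p',p+r)$ with $p'\ge p$. If there are two successors, one of them has $p'\ge r$.
\end{lemma}

\begin{proof}
Let $v$ label the node and $v'$ a successor. Then $v$ is the longest proper palindromic prefix of $v'$. So $p'=|v'|-|v|$, and the second entry of the type is $|v|+2=p+r$. Also $p'\ge p$, because $v$ is a prefix of $v'$.

The last claim is trivial for $v=\epsilon$. Otherwise write $v=v_1\cdots v_m$. The two successors continue $v$ with different letters, so one of them begins with $vb$ where $b\ne v_{m+1-p}$. Suppose that its least period satisfies $p'\le r-1$. Then $m\ge p+p'-1$ and $b=v_{m+1-p'}$. By the theorem of Fine and Wilf \cite{FW}, a word with periods $p$ and $p'$ and length at least $p+p'-1$ has period $\gcd(p,p')$. Applied to $v$, this gives $v_{m+1-p'}=v_{m+1-p}$, a contradiction.
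\end{proof}

Let $\mathcal S(p,r)$ be the infinite binary tree whose root carries the pair $(p,r)$, and in which the children of a vertex carrying $(x,y)$ carry $(x,x+y)$ and $(y,x+y)$. The \emph{size} of that vertex is $x+y$. This is the Stern--Brocot construction \cite[Section 4.5]{GKP}: the vertices correspond bijectively to the pairs $(i,j)$ of coprime positive integers, and the vertex of $(i,j)$ has size $ip+jr$.

\begin{lemma}\label{lem:embed}
Consider a node whose type is at least $(p,r)$ in each entry. The tree formed by this node and the nodes below it embeds in $\mathcal S(p,r)$, with the node going to the root and successors going to children, so that the type of each node is at least the pair carried by its image, in each entry.
\end{lemma}

\begin{proof}
Suppose that a node has been sent to $(x,y)$. By Lemma \ref{lem:fw}, each successor has type at least $(x,x+y)$. If there are two, one has type at least $(y,x+y)$. Send that one to $(y,x+y)$, and the remaining or only successor to $(x,x+y)$.
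\end{proof}

\begin{theorem}\label{theor:max}
Every finite or infinite word $w$ over $q$ letters with finite defect satisfies
\begin{equation}\label{eq:bound}
f_w(n)\le 1+\bigl(q-1+2D(w)\bigr)\sum_{i=1}^{n}(n-i+1)\phi(i)\qquad\text{for all }n\ge0.
\end{equation}
For every $N$ there is a rich word over $q$ letters for which equality holds for all $n\le N$.
\end{theorem}

\begin{proof}
It is enough to treat finite words. Let $L=\gen w$. The local graphs of distinct classes of length $n$ are edge-disjoint subgraphs of $\Gamma_{n+1}(L)$, so their cycle ranks add up to at most that of $\Gamma_{n+1}(L)$. A class has at most two words. Hence $\sum_v\beta(v)\le2D(w)$ by Lemma \ref{lem:defect}, and there are at most $q-1+2D(w)$ trees of tokens.

Fix one of these trees. If it contains nodes, it has a unique topmost one, so its nodes embed in $\mathcal S(1,1)$. The nodes of length less than $n$ go to vertices of size at most $n+1$, and $\mathcal S(1,1)$ has $\phi(i)$ vertices of size $i$ for each $i\ge2$. The number of tokens of length $n$ in the tree is at most one more than the number of these nodes. So it is at most $1+\sum_{i=2}^{n+1}\phi(i)$. By \eqref{eq:diff},
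\begin{equation}\label{eq:first}
f_L(n+1)-f_L(n)\le\bigl(q-1+2D(w)\bigr)\sum_{i=1}^{n+1}\phi(i).
\end{equation}
Summing, and using $f_w\le f_L$, we get \eqref{eq:bound}.

By Lemma \ref{lem:bal} and Theorem \ref{theor:join}, some rich word contains $\Bal(T)_{\le N}$, for any tree $T$ on $\Sigma$. This word attains the bound for $n\le N$.
\end{proof}

\begin{example}
The word $10000100101011011110$ is rich and has $14=S(4)$ factors of length $4$. No binary rich word has more.
\end{example}

For a rich word the quantity \eqref{eq:euler} vanishes, so \eqref{eq:first} also gives a sharp bound for palindromes.

\begin{corollary}
The maximum of $P_w(n)+P_w(n+1)$ over the rich words $w$ on $q$ letters is $2+(q-1)\sum_{i=1}^{n+1}\phi(i)$.
\end{corollary}

\section{The density of a forest language}\label{sec:density}

In this section $L$ is an extendable forest language. There are at most $q-1$ roots, all labelled $\epsilon$ and of type $(1,1)$. They form generation $0$, and the successors of the nodes of generation $k$ form generation $k+1$.

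Give a node of type $(p,r)$, or a vertex of a tree $\mathcal S$ carrying this pair, the \emph{mass} $1/(pr)$. Since
\[\frac1{p(p+r)}+\frac1{r(p+r)}=\frac1{pr},\]
the children of a vertex of $\mathcal S$ have the same total mass as their parent. By Lemma \ref{lem:fw}, the successors of a node have total mass at most that of the node. So the total mass $M_k$ of generation $k$ is non-increasing. We call
\[\lambda(L)=\lim_{k\to\infty}M_k\in[0,q-1]\]
the \emph{density} of $L$. The next theorem shows that it does not depend on the choices made in Lemma \ref{lem:tokens}.

\begin{theorem}\label{theor:limit}
Let $L$ be an extendable forest language and $\lambda=\lambda(L)$. Then
\[f_L(n+1)-f_L(n)=\Bigl(\frac{3\lambda}{\pi^2}+o(1)\Bigr)n^2\qquad\text{and}\qquad f_L(n)=\Bigl(\frac{\lambda}{\pi^2}+o(1)\Bigr)n^3 .\]
\end{theorem}

\begin{proof}
It suffices to prove that $s(n)/n^2\to3\lambda/\pi^2$. Fix $k$. Let $\mathcal S$ be the disjoint union of the trees $\mathcal S(p,r)$, one for each node of generation $k$, where $(p,r)$ is the type of that node. Embed the nodes of generation at least $k$ in $\mathcal S$ by Lemma \ref{lem:embed}. Let $A(N)$ be the number of vertices of $\mathcal S$ of size at most $N$. Coprime pairs have density $6/\pi^2$, and the triangle $i,j>0$, $ip+jr\le N$ has area $N^2/(2pr)$. Therefore
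\[A(N)=\bigl(3M_k/\pi^2+o(1)\bigr)N^2 .\]

Put $N=n+1$. As in the proof of Theorem \ref{theor:max}, $s(n)$ is at most $q-1$ plus the number of nodes of size at most $N$. So $s(n)\le A(N)+O(1)$, where the constant depends on $k$. Letting $n$ and then $k$ tend to infinity gives $\limsup s(n)/n^2\le3\lambda/\pi^2$.

For the lower bound, let $N$ exceed the sizes of the roots of $\mathcal S$. Let $C$ be the set of vertices of size greater than $N$ whose parent has size at most $N$. It is finite, has at least $A(N)$ elements, and has total mass $M_k$. If a vertex of $C$ carries $(x,y)$, then $y$ is the size of its parent, so $x\le y\le N$.

Define the \emph{loss} of a vertex of $C$ as its mass minus the mass of the node mapped to it, or as its whole mass if there is no such node. Losses are non-negative. Every node of a sufficiently late generation lies below a node mapped into $C$, so the nodes mapped into $C$ have total mass at least $\lambda$. Hence the total loss is at most $M_k-\lambda$.

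Fix $0<\eta<1$, and discard two kinds of vertices from $C$.
\begin{itemize}
\item Those that are not the image of a node of type $(p,r)$ with $r\le(1+\eta)y$. Each has loss at least $\eta/((1+\eta)xy)\ge\eta/(2N^2)$, so there are at most $2(M_k-\lambda)N^2/\eta$ of them.
\item Those with $y>N/(1+\eta)$. There are at most $2A(N)-2A(N/(1+\eta))\le4\eta A(N)+o(N^2)$ of them.
\end{itemize}
Each remaining vertex is the image of a node of size greater than $N$, which is a successor of a node of size $r\le N$. The first of these nodes has length at least $n$, and the second has length less than $n$. So the path between them contains a token of length $n$. Distinct vertices give distinct tokens, because a token has at most one first node at or below it. Therefore
\[\liminf_{n\to\infty}\frac{s(n)}{n^2}\ge(1-4\eta)\frac{3M_k}{\pi^2}-\frac{2(M_k-\lambda)}{\eta}.\]
Now let $k\to\infty$, and then $\eta\to0$.
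\end{proof}

The languages of maximal density are the balanced ones.

\begin{theorem}\label{theor:rigid}
An extendable forest language $L$ has $\lambda(L)=q-1$ if and only if $L=\Bal(T)$ for a tree $T$ on $\Sigma$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq:S} and Lemma \ref{lem:bal}. Suppose that $\lambda(L)=q-1$. Then there are $q-1$ roots and no mass is lost. So every node of type $(p,r)$ has two successors, of types exactly $(p,p+r)$ and $(r,p+r)$. In particular, if a palindrome $v$ labels a node, all the $d(v)$ tokens on $v$ were assigned to edges in Lemma \ref{lem:tokens}. Thus $G_L(v)$ is a tree, and the node of its edge $\{a,b\}$ has children on $va$ and $vb$.

Let $T=G_L(\epsilon)$, and let $\{a,b\}$ be an edge of $T$. We claim that $\{a,b\}$ is an edge of $G_L(a^k)$ for every $k$. If this holds for $k$, then $a^{k+1}b\in L$ and $a^{k+1}$ labels a node. Every node on $a^{k+1}$ has a successor of period $1$, so every edge of the tree $G_L(a^{k+1})$ contains $a$. Since $b$ is a vertex of this tree, the claim holds for $k+1$.

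For $k\ge1$, the node of the edge $\{a,b\}$ on $a^k$ has type $(1,k+1)$. Its other successor has length $2k+1$ and begins with $a^kb$. So it is labelled $a^kba^k$ and has type $(k+1,k+2)$. This label is the central word of the standard pair $(a^kba,a^kb)$. In the same way we get a node for the pair $(b^ka,b^kab)$. Every standard pair with $|U|,|V|\ge2$ descends from one of these.

Suppose that the central word $u$ of such a pair labels a node whose type has entries $|U|$ and $|V|$. The labels of its successors are palindromes with prefix $u$, of lengths $|u|+|U|$ and $|u|+|V|$. These lengths are at most $2|u|$, so the labels are determined: they are $Uu$ and $Vu$. The entries of their types are again the lengths of the words in the derived pairs. By induction, $L$ contains all central words over $\{a,b\}$, and so $L\supseteq\Bal(T)$.

Finally, the count of tokens in the proof of Theorem \ref{theor:max} gives $f_L(n)\le1+(q-1)(S(n)-1)$. By Lemma \ref{lem:bal}, $L=\Bal(T)$.
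\end{proof}

\section{Recurrent rich words of cubic complexity}\label{sec:rec}

No infinite word has $\Bal(T)$ as its set of factors: for an edge $\{a,b\}$, no word of $\Bal(T)$ contains both $aa$ and $bb$. We show here that an arbitrarily small loss of density removes this obstruction. The main step is to connect Sturmian languages of different slopes by a word that skips most of the slopes in between.

Write $\|y\|$ for the sum of the letters of $y$, and $\slope(y)=\|y\|/|y|$ for its slope. For a word $z$ and a set $K\subseteq[0,q-1]$, let
\begin{align*}
I(z)&=\{\gamma\in\mathbb R:\ \bigl|\,\|y\|-\gamma|y|\,\bigr|<1\text{ for all }y\in\Fact(z)\},\\
B_K&=\{z\in\Sigma^*:\ I(z)\cap K\ne\emptyset\}.
\end{align*}
We write $B_\gamma$ for $B_{\{\gamma\}}$. The following facts are classical \cite[Chapter 2]{Lot}.
\begin{itemize}
\item $B_\gamma$ is the set of factors of $c_\gamma=(\lfloor(k+1)\gamma\rfloor-\lfloor k\gamma\rfloor)_{k\ge1}$. For irrational $\gamma$, the prefixes of $c_\gamma$ are left special in $B_\gamma$.
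\item $B_{[0,q-1]}=\Bal(T)$, where $T$ is the path $0,1,\ldots,q-1$.
\item If $W$ belongs to a standard pair over $a$ and $b=a+1$, then $B_{\slope(W)}=\Fact(W^\infty)$.
\item The \emph{interval} $[\slope(U),\slope(V)]$ of such a pair has length $1/(|U||V|)$. The point $\slope(UV)$ splits it into the intervals of the two derived pairs.
\end{itemize}
Standard pairs are from now on taken over consecutive letters $a$ and $b=a+1$.

Thus $B_K$ is an extendable forest language for every non-empty $K$. The set $I(z)$ is an open interval of length at most $2/|z|$, which has two consequences. First, $B_K\cap B_{K'}$ is finite when $K$ and $K'$ are disjoint and compact. Second, $B_J$ is connected when $J$ is an interval, because the component of $\Gamma_n(B_J)$ that contains $\Gamma_n(B_\gamma)$ is a locally constant function of $\gamma\in J$.

Call $K\subseteq[0,q-1]$ \emph{elementary} if it is a non-empty finite union of closed intervals of positive length, and let $|K|$ be its measure.

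\begin{lemma}\label{lem:measure}
If $K$ is elementary, then $\lambda(B_K)=|K|$.
\end{lemma}

\begin{proof}
Let $J\subset(a,a+1)$ be a closed interval. For $\gamma\in J$, the prefix of length $n$ of $c_\gamma$ determines $\lfloor k\gamma\rfloor$ for all $k\le n+1$. So two irrationals of $J$ separated by a fraction of denominator at most $n+1$ give different left special words. There are $(3|J|/\pi^2+o(1))n^2$ such reduced fractions in $J$, whence $\lambda(B_J)\ge|J|$.

By Theorem \ref{theor:limit}, $\lambda(B_K)$ is monotone in $K$ and additive on disjoint compact sets. So $\lambda(B_K)\ge|K|$ for every elementary $K$. For each elementary $K'$ disjoint from $K$, this gives $\lambda(B_K)\le q-1-|K'|$. The reverse inequality follows.
\end{proof}

\begin{definition}
Let $L$ be a forest language, and suppose that $[av]$ and $[vb]$ lie in different components of $G_L(v)$. A \emph{bridge} for $L$ with \emph{core} $e=avb$ is a two-sided infinite word $\xi=\xi^-avb\,\xi^+$ such that all finite factors of $\xi^-av$ and of $vb\,\xi^+$ belong to $L$.
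\end{definition}

\begin{lemma}\label{lem:bridge}
Let $\xi$ be a bridge for $L$ with core $e$, and let $L'=L\cup\gen\xi$. The local graphs of the words of $L$ change only by the addition of the edge $[e]$ and of new leaves. The local graph of each word of $L'\setminus L$ is a single edge. Hence $L'$ is a forest language. It has the same palindromes as $L$.
\end{lemma}

\begin{proof}
The word $e$ is not a palindrome and is not in $L$. Every factor of $\xi$ that does not cover the displayed core lies in $L$. So $e$ occurs exactly once in $\xi$, and $\tilde e$ does not occur. Each new word, that is, each word of $L'\setminus L$, therefore has exactly one occurrence of a word of $[e]$. It follows that it is not a palindrome and that it has exactly one extension on each side in $L'$. Its local graph is a single edge.

Let $z\in L$, and let $cz$ be a new word, with $c\in\Sigma$. It has a unique extension $czc'$. The occurrence of $e$ or $\tilde e$ in $czc'$ is a prefix of $cz$, so $zc'\in L$. Thus $[cz]$ is a leaf of $G_{L'}(z)$ attached to an old vertex. New words $zc$ are symmetric. Finally, if $czc'$ is new while $cz$ and $zc'$ are in $L$, then $czc'\in[e]$. Lemma \ref{lem:local} now shows that $L'$ is a forest language.
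\end{proof}

\begin{lemma}\label{lem:bypass}
Let $(U,V)$ be a standard pair with central word $u$, let $j\ge2$, and put
\[t=\slope(U^jV)\ <\ t'=\slope(UV)\ <\ t''=\slope(V).\]
Let $v=Vu$ and $e=avb$. Then $\emptyset\ne I(e)\subseteq(t',t'')$. Moreover, the word
\[\xi=\cdots(U^jV)(U^jV)\,VVV\cdots\]
can be written as $\xi^-avb\,\xi^+$, where the factors of $\xi^-av$ lie in $B_t$ and those of $vb\,\xi^+$ lie in $B_{t''}$.
\end{lemma}

\begin{proof}
The word $v$ is the central word of $(VU,V)$. By \eqref{eq:std}, both $V$ and $VU$ become prefixes of $v$ when their last letter is removed. So $e$ has a prefix of length $|V|$ and sum $\|V\|-1$, which forces $\gamma<t''$ for all $\gamma\in I(e)$. Likewise $\tilde e=bva$ has a prefix of length $|VU|$ and sum $\|VU\|+1$, which forces $\gamma>t'$. The set $I(e)$ is not empty, since $e=aVub$ occurs in $UV\,VU$ and hence in $(VUV)^\infty$.

Since $Uu$ and $Vu$ begin with $u$, so does every infinite product of $U$ and $V$. In particular $V^\infty$ begins with $Vu$, and hence with $ub$. Locate $e$ in $\xi$ so that it starts at the last letter of the last $U$. Then $vb\,\xi^+=V^\infty$ and $\xi^-av=\cdots(U^jV)(U^jV)u$, where $u$ is a prefix of $(U^jV)^\infty$.
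\end{proof}

The word $\xi$ connects the slopes $t$ and $t''$, while only the slopes in $(t',t'')$ have to be given up to make it a bridge. These take the proportion $|U|/(|U|+|V|)$ of the interval of the pair, which is small when $V$ is much longer than $U$.

Call $(Z,K)$ a \emph{stage} if $Z$ is the set of factors of a periodic infinite rich word, $K$ is elementary, $Z\cup B_K$ is a forest language, and $Z\cap B_K$ is finite.

\begin{proposition}\label{prop:stage}
Let $(Z,K)$ be a stage, $n\ge2$ and $\delta>0$. There is a stage $(Z',K')$ such that:
\begin{enumerate}
\item $K'\subseteq K$ and $|K'|>|K|-\delta$;
\item $Z'_{\le n}$ contains $(Z\cup B_K)_{\le n}$, and these two sets have the same palindromes.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ range over the components of $K$. By increasing $n$, we may assume that no two of the languages $Z$ and $B_J$ share a word of length $n-1$. Choose $\eta>0$ smaller than the length of every non-empty interval $I(z)\cap J$ with $|z|\le n$.

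\emph{Choice of the slopes.} Fix a large integer $m$. Consider the standard pairs with $|V|\ge m|U|$ whose interval lies in $K$ and is shorter than $\eta$. Their intervals cover almost all of $K$. Indeed, an irrational interior point of $K$ lies in arbitrarily short intervals of pairs with $|V|\ge|U|$. In each of these, the interval of $(U,U^mV)$ takes a proportion at least $1/(m+1)$. So Lebesgue's density theorem shows that the uncovered set is null.

Intervals of standard pairs are nested or have disjoint interiors. Hence we can select finitely many of these pairs $(U_i,V_i)$, whose intervals have disjoint interiors and total length as close to $|K|$ as we wish. Apply Lemma \ref{lem:bypass} to each of them with a large $j$, obtaining $t_i<t_i'<t_i''$, $e_i$ and $\xi_i$. Let $K'$ be a union of closed intervals, one inside each $(t_i,t_i')$. Since $t_i\to\slope(U_i)$ as $j\to\infty$, and $m$ is large, these choices can be made so that $|K'|>|K|-\delta$.

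The set $R=K\setminus\bigcup_i(t_i,t_i'')$ is compact, is disjoint from $K'$, and contains all the points $t_i$ and $t_i''$. By the choice of $\eta$ it meets every non-empty $I(z)\cap J$ with $|z|\le n$. Thus
\begin{equation}\label{eq:short}
(B_{R\cap J})_{\le n}=(B_J)_{\le n}\qquad\text{for every }J.
\end{equation}

\emph{Bridges inside the components of $K$.} By Lemma \ref{lem:bypass}, $e_i$ belongs to $B_K$ but not to $B_R\cup B_{K'}$. So $|e_i|>n$ by \eqref{eq:short}, and therefore $e_i\notin Z$. The classes $[e_i]$ are distinct, because the sets $I(e_i)$ are disjoint. Each $[e_i]$ is an edge of a local graph of the forest language $Z\cup B_K$, so it is the only path between its ends there. Adding leaves or the other edges $[e_{i'}]$ cannot connect these ends.

Consequently, starting from $Z\cup B_R\cup B_{K'}$, we can add the words $\xi_i$ one after another as bridges. Put
\[Y=Z\cup B_R\cup\bigcup_i\gen{\xi_i}.\]
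This language is extendable and has the following properties:
\begin{enumerate}
\item[(a)] $Y\cup B_{K'}$ is a forest language;
\item[(b)] $Y$ contains $(Z\cup B_K)_{\le n}$, and all its palindromes lie in $Z\cup B_K$;
\item[(c)] $Y\cap B_{K'}$ is finite.
\end{enumerate}
The first two follow from Lemma \ref{lem:bridge} and \eqref{eq:short}. For (c), note that $(Z\cup B_R)\cap B_{K'}$ is finite and that a long factor of a bridge contains a long factor of one of its two halves.

Let $Y_J$ be the union of $B_{R\cap J}$ and of the $\gen{\xi_i}$ with $t_i\in J$. It is connected. Indeed, $R\cap J$ is a finite union of intervals, possibly reduced to points, and consecutive ones are linked by a connected language $\gen{\xi_i}$ containing $B_{t_i}$ and $B_{t_i''}$. Also $(Y_J)_{\le n}=(B_J)_{\le n}$. So a word $v\in Y$ with $|v|\ge n-1$ lies in exactly one of the languages $Z$ and $Y_J$, and $G_Y(v)$ is connected by Lemma \ref{lem:local}.

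\emph{Bridges between the components.} Suppose that some $G_Y(v)$ is disconnected. Then $|v|\le n-2$, so by (b) this graph is also the local graph of $v$ in $Y\cup B_{K'}$. Choose $[av]$ and $[vb]$ in different components. Extend $av$ indefinitely to the left and $vb$ indefinitely to the right within $Y$. The result is a bridge both for $Y$ and for $Y\cup B_{K'}$, and we add its language to $Y$.

Extendability and (a)--(c) are preserved, for the same reasons as before. By Lemma \ref{lem:bridge}, $G_Y(v)$ loses a component, no other local graph gains one, and the new local graphs are connected. After finitely many such steps all local graphs are connected, and so is $Y$.

\emph{Passing to a single word.} By (c), there is $N\ge n$ such that $Y$ and $B_{K'}$ share no word of length $N-1$. Proposition \ref{prop:real} gives a periodic rich word whose set of factors $Z'$ satisfies $Z'_{\le N}=Y_{\le N}$. Then $Z'\cap B_{K'}$ is finite. In $Z'\cup B_{K'}$, a word of length at most $N-2$ has the same local graph as in $Y\cup B_{K'}$. A longer word lies in only one of $Z'$ and $B_{K'}$, and has the same local graph as there. So $Z'\cup B_{K'}$ is a forest language and $(Z',K')$ is a stage. The second assertion follows from (b).
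\end{proof}

\begin{theorem}\label{theor:spectrum}
For every recurrent rich word $x$ over $q$ letters, the limit
\[\lambda=\lim_{n\to\infty}\frac{\pi^2f_x(n)}{n^3}\]
exists and lies in $[0,q-1)$. Conversely, every $\lambda\in[0,q-1)$ is the limit for some recurrent rich word over $q$ letters. This word can be chosen to contain all words of $B_K$, for a compact set $K$ of measure $\lambda$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:known} and Lemma \ref{lem:defect}, $\Fact(x)$ is an extendable forest language. It is not of the form $\Bal(T)$, so the first claim follows from Theorems \ref{theor:limit} and \ref{theor:rigid}.

Let $0\le\lambda<q-1$. Start from the stage with $Z_1=\Fact(0^\infty)$ and $K_1$ a closed interval in $(0,q-1]$ of length greater than $\lambda$. Given a stage $(Z_k,K_k)$ with $|K_k|>\lambda$, put $L^{(k)}=Z_k\cup B_{K_k}$. The language $Z_k$ has bounded complexity. Applying \eqref{eq:euler}, Theorem \ref{theor:limit} and Lemma \ref{lem:measure} to each component of $K_k$, we see that for all large $n$
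\begin{equation}\label{eq:palcount}
\left|\frac{P_{L^{(k)}}(n-1)+P_{L^{(k)}}(n)}{n^2}-\frac{3|K_k|}{\pi^2}\right|<\frac1k .
\end{equation}
Choose such an $n=n_k$ with $n_k\ge2n_{k-1}+p_k$, where $n_0=1$ and $p_k$ is a period of the word defining $Z_k$. Proposition \ref{prop:stage}, applied with $n_k$, gives a stage $(Z_{k+1},K_{k+1})$ with $|K_{k+1}|>\lambda$. Shrinking $K_{k+1}$ preserves the conditions on a stage, so we may also require $|K_{k+1}|<\lambda+1/k$.

The sets $(Z_{k+1})_{\le n_k}$ increase with $k$, so their union $L$ is a forest language. It contains $B_K$ for $K=\bigcap_kK_k$, a compact set of measure $\lambda$. For any $y,z\in(Z_{k+1})_{\le n_k}$, periodicity gives a word $ytz\in Z_{k+1}$ of length at most $2n_k+p_{k+1}\le n_{k+1}$, and this word lies in $L$. Joining the words of $L$ one after another in this way, each infinitely often, we obtain a recurrent word $x$ with $\Fact(x)=L$. It is rich by Lemma \ref{lem:defect}.

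For $l\ge k$, a palindrome of $Z_{l+1}$ of length at most $n_k$ lies in $Z_l\cup B_{K_l}\subseteq Z_l\cup B_{K_k}$. By descending induction it lies in $L^{(k)}$. Hence $L$ and $L^{(k)}$ have the same palindromes up to length $n_k$. By \eqref{eq:euler} and Theorem \ref{theor:limit}, $(P_L(n-1)+P_L(n))/n^2$ tends to $3\lambda(L)/\pi^2$. Comparing with \eqref{eq:palcount} gives $\lambda(L)=\lambda$.
\end{proof}

\section{Uniformly recurrent rich words}\label{sec:ur}

In this section the alphabet is $\{0,1\}$. We use morphisms that preserve richness, a subject studied by Dolce and Pelantov\'a \cite{DP}. The case we need has a direct proof.

\begin{lemma}\label{lem:morph}
For every $n\ge2$ there are an integer $k\ge1$ and a palindrome $Q$, which begins with $1$ and contains all balanced words of length $n$, such that the morphism $\sigma(c)=0^{k+c}Q$, $c\in\{0,1\}$, maps rich words to rich words.
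\end{lemma}

\begin{proof}
Take a periodic rich word containing all balanced words of length $n$, and let $0^j$ be its longest run of zeros. It has a factor $z0^j$ such that $z$ begins and ends with $1$ and contains all these balanced words. Fix $k\ge j$ with $k>2|z|$. The word $z0^k$ is rich, since each added zero creates a new power of $0$. The palindromic closure of its reversal is $0^kQ0^k$, where $Q$ is the palindromic closure of $\tilde z$. So $0^kQ0^k$ is rich, and $|Q|<k$.

Put $W(y)=0^kQ\,\sigma(y)\,0^k$. This word is a palindrome whenever $y$ is. The factor $0^kQ0^k$ occurs in it only around the displayed copies of $Q$. We prove by induction that $W(y)$ is rich for every rich $y$, the case $y=\epsilon$ being done.

Let $yc$ be rich, and let $t$ be its palindromic suffix that does not occur in $y$. Delete $i$ letters from each end of $W(t)$, for $0\le i<k+|Q|+c$. This gives $|W(yc)|-|W(y)|$ distinct palindromic factors of $W(yc)$, and it suffices to show that none occurs in $W(y)$.

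If $t=ct'c$, each of them contains $\bar c\,W(t')\,\bar c$, where $\bar c=1-c$. An occurrence of this word in $W(y)$ would give an occurrence of $t$ in $y$. If $t=c$, each of them contains $10^k1$ when $c=0$, and $0^{k+1}$ when $c=1$. This word does not occur in $W(y)$, since $c$ does not occur in $y$.
\end{proof}

\begin{theorem}\label{theor:ur}
For every function $g(n)=o(n^3)$ there is a uniformly recurrent binary rich word $x$ such that $f_x(n)\ge g(n)$ for infinitely many $n$.
\end{theorem}

\begin{proof}
Let $\tau_0$ be the identity morphism. Given $\tau_{j-1}$, let $C_j=\max\{|\tau_{j-1}(0)|,|\tau_{j-1}(1)|\}$. By \eqref{eq:S} there is $n_j>j$ with $S(n_j)\ge g(C_jn_j)$. Let $\sigma_j$ be the morphism of Lemma \ref{lem:morph} for $n_j$, and let $\tau_j=\tau_{j-1}\circ\sigma_j$.

The words $\tau_j(0)$ are rich, and each is a proper prefix of the next, so they converge to a rich word $x$. For every $j$, the word $x$ is a product of $\tau_j(0)$ and $\tau_j(1)$, and both contain $\tau_{j-1}(0)$. Hence $x$ is uniformly recurrent.

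The word $x$ contains $\tau_{j-1}(z)$ for every balanced $z$ of length $n_j$. Each set $\{\sigma_i(0),\sigma_i(1)\}$ is a prefix code, so none of these $S(n_j)$ words is a prefix of another. They have length at most $C_jn_j$, and therefore $f_x(C_jn_j)\ge S(n_j)\ge g(C_jn_j)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

Forest languages describe exactly which finite sets of factors a rich word can have. Among them the balanced languages are the largest, and this is why the number of Sturmian words governs the complexity of all rich words.

We have not decided whether a uniformly recurrent rich word can have positive density. A negative answer would make Theorem \ref{theor:ur} optimal. We also do not know whether the shortest rich word containing a given set of words, when it exists, has polynomial length. Finally, \eqref{eq:bound} is exact for defect zero, and it would be of interest to find the exact maximum for each positive defect.

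\end{document}
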